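\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\Ho}{\widetilde{\mathscr{C}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
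\newcommand{\Cof}{\mathit{Cof}}
\newcommand{\Fib}{\mathit{Fib}}
\newcommand{\wCof}{w\mathit{Cof}}
\newcommand{\wFib}{w\mathit{Fib}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\CoCone}{\mathrm{CoCone}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\col}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\xra}[1]{\xrightarrow{#1}}

\begin{document}

\title[Hovey twin cotorsion pairs via cones]{Hovey twin cotorsion pairs and model structures via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka and Palu proved that Hovey twin cotorsion pairs on an extriangulated category satisfying Condition (WIC) correspond bijectively to admissible model structures, and that the resulting homotopy categories are triangulated. We give a short proof which starts from the axioms of an extriangulated category. Weak equivalences are defined by a condition on cones, so that their 2-out-of-3 property becomes one application of the octahedral axiom (ET4). The same description shows at once that the shift descends to the homotopy category. We also recover the bijection on which mutation of cotorsion pairs is based.
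\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

Hovey \cite{Ho} discovered that a model structure compatible with the exact sequences of an abelian category amounts to two suitably related cotorsion pairs. His theorem was carried over to exact categories by Gillespie \cite{G1} (see also \cite{S}) and to triangulated categories by Yang \cite{Y}. Nakaoka and Palu \cite{NP} introduced extriangulated categories, which cover all these cases, and proved the following under a weak idempotent completeness condition (WIC).
\begin{enumerate}
\item[(1)] Hovey twin cotorsion pairs correspond bijectively to admissible model structures \cite[Section 5]{NP}.
\item[(2)] The homotopy category is equivalent to an ideal subquotient, and is triangulated \cite[Corollary 5.25, Theorem 6.20]{NP}.
\item[(3)] Cotorsion pairs on the homotopy category correspond bijectively to mutable cotorsion pairs \cite[Theorem 7.10]{NP}.
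\end{enumerate}
This article gives a short proof of the correspondence (1), and of (2) and (3) along with it. We use the definitions of \cite{NP}, but none of its results.

The difficult part of (1) concerns the weak equivalences. In \cite{NP} they are defined as composites of an acyclic cofibration and an acyclic fibration. The 2-out-of-3 and retract axioms then require a shifted octahedron, a nine lemma, and the chain of statements \cite[5.17--5.24]{NP}. We start instead from the subcategory $\cN$ of trivial objects. Any $f\colon A\to B$ can be enlarged to an inflation $A\to B\oplus N$ with $N\in\cN$, and we call $f$ a weak equivalence if the cone of this inflation lies in $\cN$. The choice of enlargement does not matter. The cones of $f$, $gf$ and $g$ form a conflation by (ET4), which gives the 2-out-of-3 axiom, and the retract axiom comes from the identity $1=e^2+(1+e)(1-e)$. The factorization of weak equivalences is obtained last.

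Section~\ref{sec:basic} contains all that we need about $\EE$-triangles: the exact sequences, and one diagram lemma derived directly from (ET4). Section~\ref{sec:cot} treats the subcategory $\cN$. The correspondence is Theorem~\ref{thm:hovey} in Section~\ref{sec:model}. In Section~\ref{sec:tria} we construct the localization by hand and triangulate it (Theorems~\ref{thm:loc} and~\ref{thm:tria}), and Section~\ref{sec:mut} proves (3). Condition (WIC) is used only to show that cofibrations and fibrations are closed under retracts, so (2) and (3) are proved without it.

Several of the ideas have earlier sources.
\begin{itemize}
\item Testing a morphism on its cone is Verdier's method \cite{V}, and the enlargement to an inflation is familiar from Frobenius categories \cite{Ha}. Localizations at subcategories like $\cN$, called biresolving, were shown to be triangulated by Rump \cite{R} for exact categories, and by Nakaoka, Ogawa and Sakai \cite[Corollary 4.27]{NOS} as a case of their general localization theory. These are the closest precedents for our treatment of weak equivalences. We do not need that theory, or any calculus of fractions.
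\item There are other proofs of the triangulation: by Gillespie \cite[Theorem 6.34]{G2} for exact categories, and by Li, Gao and Zhang \cite{LGZ} in general. The latter takes (1) and a collection of diagram lemmas as known. Our connecting morphism is Happel's \cite{Ha}, as presented for Frobenius extriangulated categories in \cite{P}, preceded by a cofibrant replacement.
\item Steps which are already short in \cite{NP} follow that paper. These are Lemma~\ref{lem:exact}, Lemma~\ref{lem:basic}, Proposition~\ref{prop:thick}(1), Proposition~\ref{prop:axioms}, the passage from model structures to cotorsion pairs, and the rotation of triangles.
\end{itemize}

Throughout, $(\CC,\EE,\mathfrak{s})$ is an extriangulated category \cite[Definition 2.12]{NP}. Thus $\CC$ is additive, $\EE\colon\CC^{\op}\times\CC\to\mathit{Ab}$ is biadditive, and $\mathfrak{s}$ realizes each $\delta\in\EE(C,A)$ by a sequence $A\xra{x}B\xra{y}C$, given up to an isomorphism of the middle term. We call this sequence a \emph{conflation}, $x$ an \emph{inflation} with \emph{cone} $C$, $y$ a \emph{deflation} with \emph{cocone} $A$, and $A\xra{x}B\xra{y}C\ext{\delta}$ an \emph{$\EE$-triangle}. A \emph{morphism} $(a,b,c)$ from it to $A'\xra{x'}B'\xra{y'}C'\ext{\delta'}$ satisfies $bx=x'a$, $cy=y'b$ and $a_*\delta=c^*\delta'$. The remaining axioms are the following and their duals.
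\begin{itemize}
\item[(ET2)] The element $0$ is realized by the split sequence, and direct sums of $\EE$-triangles are $\EE$-triangles. If $a_*\delta=c^*\delta'$, then $(a,c)$ extends to a morphism $(a,b,c)$.
\item[(ET3)] If $bx=x'a$, then $(a,b)$ extends to a morphism $(a,b,c)$.
\item[(ET4)] Given $\EE$-triangles $A\xra{f}B\xra{f'}D\ext{\delta}$ and $B\xra{g}C\xra{g'}F\ext{\delta'}$, there are $\EE$-triangles
\[ A\xra{gf}C\xra{h}E\ext{\delta''}\qquad\text{and}\qquad D\xra{d}E\xra{e}F\ext{f'_*\delta'} \]
with $df'=hg$, $eh=g'$, $d^*\delta''=\delta$ and $f_*\delta''=e^*\delta'$.
\end{itemize}

\section{Basic properties of $\EE$-triangles}\label{sec:basic}

In this section, $A\xra{x}B\xra{y}C\ext{\delta}$ is an $\EE$-triangle.

\subsection{Exact sequences}

\begin{lemma}\label{lem:exact}
For any object $X$, the following sequences are exact, where the middle maps are $a\mapsto a_*\delta$ and $c\mapsto c^*\delta$.
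\begin{gather*}
\CC(C,X)\to\CC(B,X)\to\CC(A,X)\to\EE(C,X)\to\EE(B,X)\to\EE(A,X),\\
\CC(X,A)\to\CC(X,B)\to\CC(X,C)\to\EE(X,A)\to\EE(X,B)\to\EE(X,C).
\end{gather*}
\end{lemma}
\begin{proof}
Comparing $\delta$ with $A\xra{1}A\to0$ and with $B\xra{1}B\to0$ by (ET3) gives $yx=0$ and $x_*\delta=0$. Dually $y^*\delta=0$, so both sequences are complexes. By duality, we only treat the first.

If $bx=0$, then (ET3) with target $0\to X\xra{1}X$ factors $b$ through $y$. If $a_*\delta=0$, then (ET2) with target $X\xra{1}X\to0$ factors $a$ through $x$.

Suppose $X\to Y\xra{g}C$ realizes $\theta$, and $y^*\theta=0$. By the dual of the last step, $y$ factors through $g$. Then (ET3)$^{\op}$ gives $a$ with $a_*\delta=\theta$.

Suppose $X\to Y\xra{g}B$ realizes $\theta$, and $x^*\theta=0$. Axiom (ET4)$^{\op}$ for $g$ and $y$ gives a realization $X\xra{d}E\to A$ of $x^*\theta$ and an element $\theta'\in\EE(C,E)$ with $d_*\theta=y^*\theta'$. Since $d$ has a retraction $r$, we get $\theta=y^*r_*\theta'$.
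\end{proof}

In particular, every morphism $X\to C$ lifts along $y$ when $\EE(X,A)=0$, and every morphism $A\to X$ extends along $x$ when $\EE(C,X)=0$. We use this without further reference.

\begin{corollary}\label{cor:five}
If $(a,b,c)$ is a morphism of $\EE$-triangles with $a,b$ invertible, then $c$ is invertible. Hence the cone of an inflation is unique up to isomorphism.
\end{corollary}
\begin{proof}
Apply the five lemma to the second sequence of Lemma~\ref{lem:exact}, and then Yoneda's lemma. The last assertion follows by (ET3).
\end{proof}

\subsection{Pushouts}
The statement of the next lemma is known; see \cite[Proposition 3.15, Corollary 3.16]{NP} and \cite[Proposition 1.20]{LN}.

\begin{lemma}\label{lem:po}
Let $a\colon A\to A'$ be any morphism.
\begin{enumerate}
\item[(1)] There are $\EE$-triangles
\[ A'\xra{x'}M\xra{y'}C\ext{a_*\delta}\qquad\text{and}\qquad A\xra{\col{x\\-a}}B\oplus A'\xra{[b\ \,x']}M\ext{y'^*\delta} \]
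such that $(a,b,1)$ is a morphism from the given $\EE$-triangle to the first one.
\item[(2)] If $A\xra{a}A'\xra{z}D\ext{\varepsilon}$ is an $\EE$-triangle, then there is moreover an $\EE$-triangle $B\xra{b}M\xra{z'}D\ext{x_*\varepsilon}$ with $y'^*\delta+z'^*\varepsilon=0$.
\end{enumerate}
\[
\xymatrix@R=16pt{
A\ar[r]^{x}\ar[d]_{a}&B\ar[r]^{y}\ar[d]^{b}&C\ar@{=}[d]\\
A'\ar[r]^{x'}\ar[d]_{z}&M\ar[r]^{y'}\ar[d]^{z'}&C\\
D\ar@{=}[r]&D&
}
\]
\end{lemma}
\begin{proof}
(1) Apply (ET4) to the $\EE$-triangles
\[ A\xra{\col{1\\-a}}A\oplus A'\xra{[a\ \,1]}A'\ext{0}\qquad\text{and}\qquad A\oplus A'\xra{x\oplus1}B\oplus A'\xra{[y\ \,0]}C\ext{\col{1\\0}_*\delta}. \]
We obtain $\EE$-triangles
\[ A\xra{\col{x\\-a}}B\oplus A'\xra{h}M\ext{\delta''}\qquad\text{and}\qquad A'\xra{x'}M\xra{y'}C\ext{a_*\delta}. \]
The relation $h(x\oplus1)=x'[a\ \,1]$ says that $h=[b\ \,x']$ with $bx=x'a$, and $y'h=[y\ \,0]$ gives $y'b=y$. Applying $[1\ \,0]_*$ to $\col{1\\-a}_*\delta''=y'^*\col{1\\0}_*\delta$ gives $\delta''=y'^*\delta$.

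(2) Exchanging the roles of $x$ and $a$ in (1), we obtain $\EE$-triangles
\[ B\xra{b_1}M_1\xra{z_1}D\ext{x_*\varepsilon}\qquad\text{and}\qquad A\xra{\col{a\\-x}}A'\oplus B\xra{[x_1\ \,b_1]}M_1\ext{z_1^*\varepsilon}. \]
Apply (ET3) to $-1_A$ and the interchange $B\oplus A'\to A'\oplus B$. This gives $\varphi\colon M\to M_1$ with $\varphi b=b_1$ and $-y'^*\delta=\varphi^*z_1^*\varepsilon$. It is invertible by Corollary~\ref{cor:five}. Put $z'=z_1\varphi$.
\end{proof}

Signs and the order of summands can be changed by an isomorphism of the middle term. So (1) shows that $\col{x\\a}$ is an inflation whenever $x$ is, and that there is a conflation
\begin{equation}\label{eq:enlarge}
A'\to\Cone\col{x\\a}\to\Cone(x).
\end{equation}

\section{Cotorsion pairs}\label{sec:cot}

\begin{definition}
A \emph{cotorsion pair} $(\cU,\cV)$ consists of full additive subcategories, closed under isomorphisms and direct summands, such that $\EE(\cU,\cV)=0$ and every object $X$ admits conflations $V\to U\to X$ and $X\to V'\to U'$ with $U,U'\in\cU$ and $V,V'\in\cV$.

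Let $(\cS,\cT)$ and $(\cU,\cV)$ be cotorsion pairs with $\EE(\cS,\cV)=0$. Write $\Cone(\cV,\cS)$ for the class of objects $X$ admitting a conflation $V\to S\to X$, and $\CoCone(\cV,\cS)$ for the class of those admitting a conflation $X\to V\to S$, where $V\in\cV$ and $S\in\cS$. If the two classes coincide, then $\cP=((\cS,\cT),(\cU,\cV))$ is a \emph{Hovey twin cotorsion pair}, and the common class is denoted by $\cN$.
\end{definition}

If $\EE(X,\cV)=0$, the conflation $V\to U\to X$ splits. Hence $\cU=\{X\mid\EE(X,\cV)=0\}$, and dually $\cV=\{X\mid\EE(\cU,X)=0\}$. So both halves of a cotorsion pair are closed under retracts and, by Lemma~\ref{lem:exact}, under extensions.

From now on we fix a Hovey twin cotorsion pair $\cP$. We have $\cS\subseteq\cU$ and $\cV\subseteq\cT$. The class $\cN$ contains $\cS$ and $\cV$ and is closed under finite direct sums. The situation is self-dual: $((\cV,\cU),(\cT,\cS))$ is a Hovey twin cotorsion pair on $\CC^{\op}$ with the same $\cN$. Put $\cZ=\cT\cap\cU$ and $\cI=\cZ\cap\cN$.

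\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] $\cU\cap\cN=\cS$ and $\cT\cap\cN=\cV$. Hence $\cI=\cS\cap\cT=\cU\cap\cV$.
\item[(2)] Let $U\in\cU$. A morphism from $U$ to an object of $\cN$ factors through an object of $\cS$. A morphism from $U$ to an object of $\cV$ factors through an object of $\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $N\in\cN$, take a conflation $V\to S\to N$ with $V\in\cV$ and $S\in\cS$. If $N\in\cU$, it splits, so $N\in\cS$. With the dual, this gives (1). Any morphism $U\to N$ lifts to $S$. If $N\in\cV$, then $S\in\cS\cap\cV\subseteq\cI$, as $\cV$ is closed under extensions. This gives (2).
\end{proof}

\begin{proposition}\label{prop:thick}
\begin{enumerate}
\item[(1)] If two terms of a conflation belong to $\cN$, so does the third.
\item[(2)] $\cN$ is closed under retracts.
\end{enumerate}
\end{proposition}
\begin{proof}
In this proof, the letters $S$ and $V$ denote objects of $\cS$ and $\cV$.

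(1) We first note the following.
\begin{itemize}
\item[$(*)$] If $V\to N\to X$ is a conflation with $N\in\cN$, then $X\in\cN$.
\end{itemize}
Indeed, take a conflation $V'\to S\to N$. By (ET4)$^{\op}$, the composite $S\to X$ is a deflation whose cocone is an extension of $V$ by $V'$, and so lies in $\cV$.

Let $A\to B\to C$ be a conflation with $A\in\cN$, and take a conflation $A\to V\to S$. Lemma~\ref{lem:po} gives conflations $V\to M\to C$ and $B\to M\to S$.

Suppose $C\in\cN$, and take a conflation $V'\to S'\to C$. The dual of Lemma~\ref{lem:po} gives conflations $V\to M'\to S'$ and $V'\to M'\to M$. The first splits, so $M'\in\cN$. Then $M\in\cN$ by $(*)$, and $B\in\cN$ by the dual of $(*)$. Thus $\cN$ is closed under extensions.

Suppose instead $B\in\cN$. Then $M\in\cN$ by what we have just shown, and $C\in\cN$ by $(*)$. The remaining case is dual to this one.

(2) Let $X$ be a retract of an object of $\cN$, and take a conflation $V\to U\xra{q}X$ with $U\in\cU$. By Lemma~\ref{lem:basic}(2), $q$ factors as $U\xra{k}S\xra{s}X$, and $s$ lifts to $s'\colon S\to U$. As $q(1-s'k)=0$, the morphism $1-s'k$ factors through $V$, hence through some $I\in\cI$. So $U$ is a retract of $S\oplus I\in\cS$. Therefore $U\in\cS$ and $X\in\cN$.
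\end{proof}

\section{Correspondence with model structures}\label{sec:model}

\subsection{Weak equivalences}

\begin{definition}\label{def:W}
Let $\WW$ be the class of morphisms $f\colon A\to B$ for which there is a morphism $i\colon A\to N$, with $N\in\cN$, such that $\col{f\\i}\colon A\to B\oplus N$ is an inflation with cone in $\cN$.
\end{definition}

Every object $A$ admits an inflation $j$ into an object of $\cV\subseteq\cN$, and then $\col{f\\j}$ is an inflation for any $f\colon A\to B$. So the next lemma applies to every morphism.

\begin{lemma}\label{lem:test}
Let $f\colon A\to B$ and $j\colon A\to N'$ be morphisms, with $N'\in\cN$, such that $\col{f\\j}$ is an inflation. Then $f\in\WW$ if and only if $\Cone\col{f\\j}\in\cN$. In particular, an inflation belongs to $\WW$ if and only if its cone belongs to $\cN$.
\end{lemma}
\begin{proof}
The condition is sufficient by definition. Conversely, let $i\colon A\to N$ be as in Definition~\ref{def:W}, and let $M$ be the cone of the inflation $A\to B\oplus N\oplus N'$ with components $f,i,j$. By \eqref{eq:enlarge}, there are conflations
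\[ N'\to M\to\Cone\col{f\\i}\qquad\text{and}\qquad N\to M\to\Cone\col{f\\j}. \]
By Proposition~\ref{prop:thick}(1), the first gives $M\in\cN$, and then the second gives the assertion. For the last statement, take $N'=0$.
\end{proof}

\begin{proposition}\label{prop:23}
$\WW$ has the 2-out-of-3 property.
\end{proposition}
\begin{proof}
Given $A\xra{f}B\xra{g}C$, choose inflations $i\colon A\to N$ and $j\colon B\to N'$ with $N,N'\in\cN$. Consider the inflations
\begin{equation}\label{eq:pair}
A\xra{\ f_1=\col{f\\i}\ }B\oplus N\xra{\ g_1=\col{g\\j}\oplus1\ }C\oplus N'\oplus N.
\end{equation}
The cone of $g_1$ is that of $\col{g\\j}$, and the first component of $g_1f_1$ is $gf$. By (ET4), there is a conflation
\[ \Cone(f_1)\to\Cone(g_1f_1)\to\Cone(g_1). \]
By Lemma~\ref{lem:test}, its terms lie in $\cN$ exactly when $f$, $gf$, $g$ respectively lie in $\WW$. Apply Proposition~\ref{prop:thick}(1).
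\end{proof}

\begin{proposition}\label{prop:dual}
The dual of Definition~\ref{def:W} defines the same class $\WW$. Hence the dual of Lemma~\ref{lem:test} holds. In particular, a deflation belongs to $\WW$ if and only if its cocone belongs to $\cN$.
\end{proposition}
\begin{proof}
Let $K\to A\xra{p}B\ext{\delta}$ be an $\EE$-triangle with $K\in\cN$. We first show $p\in\WW$. Choose an inflation $A\to N$ with $N\in\cN$. By (ET4), there are an $\EE$-triangle $K\to N\to L\ext{\theta}$ and a morphism $d\colon B\to L$ with $d^*\theta=\delta$. Here $L\in\cN$ by Proposition~\ref{prop:thick}(1). Apply the dual of Lemma~\ref{lem:po}(1) to $\theta$ and $d$. As $K\to A\xra{p}B$ realizes $d^*\theta$, we get a conflation $A\to B\oplus N\to L$ whose inflation has first component $p$. So $p\in\WW$.

Now let $f\colon A\to B$ satisfy the dual of Definition~\ref{def:W}. Thus some $[f\ \,s]\colon A\oplus N\to B$ with $N\in\cN$ is a deflation with cocone in $\cN$. Both $[f\ \,s]$ and the inflation $\col{1\\0}\colon A\to A\oplus N$ lie in $\WW$, hence so does their composite $f$. The reverse inclusion follows by duality.
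\end{proof}

\begin{proposition}\label{prop:retract}
$\WW$ is closed under retracts.
\end{proposition}
\begin{proof}
Let $f\colon A\to B$ be a retract of a morphism $g\colon A'\to B'$ in $\WW$, so that
\[ ga=bf,\qquad fa'=b'g,\qquad a'a=1_A,\qquad b'b=1_B \]
for some $a,a',b,b'$. Choose inflations $v\colon A\to V$ and $v'\colon A'\to V'$ with $V,V'\in\cV$ and cones in $\cU$. Since $\EE(\cU,\cV)=0$, there are $u,u'$ with $uv=v'a$ and $u'v'=va'$. Take $\EE$-triangles
\[ A\xra{\col{f\\v}}B\oplus V\xra{\pi}C\ext{\delta}\qquad\text{and}\qquad A'\xra{\col{g\\v'}}B'\oplus V'\to C'\ext{\delta'}. \]
Then $C'\in\cN$, and we must show $C\in\cN$. By (ET3), there are morphisms $(a,b\oplus u,c)$ and $(a',b'\oplus u',c')$ between these $\EE$-triangles. The endomorphism $e=1-c'c$ of $C$ satisfies
\[ e^*\delta=0\qquad\text{and}\qquad e\pi=\pi\circ\big(0\oplus(1-u'u)\big). \]
Thus $e$ factors through $\pi$, and $e\pi$ factors through $V$. So $e^2$ factors through $V$. Hence $1_C=e^2+(1+e)c'c$ factors through $V\oplus C'\in\cN$, and Proposition~\ref{prop:thick}(2) gives $C\in\cN$.
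\end{proof}

\subsection{The remaining axioms}

\begin{definition}\label{def:classes}
Let $\Cof$ and $\wCof$ be the classes of inflations with cone in $\cU$ and in $\cS$, respectively. Let $\Fib$ and $\wFib$ be the classes of deflations with cocone in $\cT$ and in $\cV$, respectively.
\end{definition}

Lemma~\ref{lem:test}, Proposition~\ref{prop:dual} and Lemma~\ref{lem:basic}(1) give
\begin{equation}\label{eq:acyclic}
\Cof\cap\WW=\wCof\qquad\text{and}\qquad\Fib\cap\WW=\wFib.
\end{equation}

\begin{condition}[WIC]
Whenever $gf$ is an inflation, $f$ is an inflation. Whenever $gf$ is a deflation, $g$ is a deflation.
\end{condition}

\begin{proposition}\label{prop:axioms}
Let $(\mathit{L},\mathit{R})$ be either $(\Cof,\wFib)$ or $(\wCof,\Fib)$.
\begin{enumerate}
\item[(1)] $L$ has the left lifting property with respect to $R$.
\item[(2)] Every morphism belongs to $R\circ L$.
\item[(3)] If {\rm (WIC)} holds, then $L$ and $R$ are closed under retracts.
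\end{enumerate}
\end{proposition}
\begin{proof}
We treat $(\Cof,\wFib)$. The proof uses only that $(\cU,\cV)$ is a cotorsion pair, so it applies to $(\cS,\cT)$ as well.

(1) Let $f\colon A\to B$ be in $\Cof$, let $V\xra{k}X\xra{g}Y\ext{\kappa}$ be an $\EE$-triangle with $V\in\cV$, and suppose $ga=bf$. By Lemma~\ref{lem:exact}, $f^*\colon\EE(B,V)\to\EE(A,V)$ is injective. As $f^*b^*\kappa=a^*g^*\kappa=0$, we get $b^*\kappa=0$, so $b=gh$ for some $h$. Then $a-hf=kt$ for some $t\colon A\to V$, and $t=t'f$ for some $t'$. The morphism $h+kt'$ is a lift.

(2) Given $f\colon A\to B$, choose an inflation $v\colon A\to V$ with $V\in\cV$. Let $C$ be the cone of $\col{f\\v}$, and take a conflation $V'\to U\to C$ with $V'\in\cV$ and $U\in\cU$. The dual of Lemma~\ref{lem:po} gives conflations
\[ A\xra{m}M\to U\qquad\text{and}\qquad V'\to M\xra{e}B\oplus V \]
with $em=\col{f\\v}$. Then $m\in\Cof$ and $f=[1\ \,0]em$. By (ET4)$^{\op}$, the morphism $[1\ \,0]e$ is a deflation whose cocone is an extension of $V$ by $V'$. So it lies in $\wFib$.

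(3) Let $f$ be a retract of $g\in\Cof$, with $a,a',b,b'$ as in the proof of Proposition~\ref{prop:retract}. By (WIC) and $a'a=1$, the morphism $a$ is an inflation. Hence so is $ga=bf$, and by (WIC) so is $f$. Axiom (ET3) gives morphisms $(a,b,c)$ and $(a',b',c')$ between $\EE$-triangles on $f$ and $g$, and $c'c$ is invertible by Corollary~\ref{cor:five}. So $\Cone(f)$ is a retract of $\Cone(g)$, and lies in $\cU$. The case of $\wFib$ is dual.
\end{proof}

\begin{corollary}\label{cor:W}
$\WW=\wFib\circ\wCof$.
\end{corollary}
\begin{proof}
Write $f\in\WW$ as $pj$ with $j\in\wCof$ and $p\in\Fib$. Then $p\in\wFib$ by Proposition~\ref{prop:23} and \eqref{eq:acyclic}. The same two facts give the reverse inclusion.
\end{proof}

\subsection{The bijection}
A \emph{model structure} on $\CC$ is a triple of classes of fibrations, cofibrations and weak equivalences satisfying the 2-out-of-3, retract, lifting and factorization axioms. As in \cite{NP}, no limits or colimits are required. It determines the subcategories $\cS$, $\cT$, $\cU$, $\cV$ of acyclic cofibrant, fibrant, cofibrant and acyclic fibrant objects, respectively. It is \emph{admissible} if its cofibrations, acyclic cofibrations, fibrations and acyclic fibrations are given in terms of these subcategories by Definition~\ref{def:classes}.

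\begin{theorem}\label{thm:hovey}
Let $(\CC,\EE,\mathfrak{s})$ be an extriangulated category satisfying {\rm (WIC)}. Sending a model structure to $((\cS,\cT),(\cU,\cV))$ is a bijection from admissible model structures to Hovey twin cotorsion pairs. The inverse sends $\cP$ to $(\Fib,\Cof,\WW)$, where $\WW=\wFib\circ\wCof$.
\end{theorem}
\begin{proof}
Given $\cP$, Propositions~\ref{prop:23}, \ref{prop:retract} and~\ref{prop:axioms}, together with \eqref{eq:acyclic}, show that $(\Fib,\Cof,\WW)$ is a model structure. The morphism $0\to X$ is an inflation with cone $X$, and dually. So the associated subcategories are those of $\cP$, and the model structure is admissible. The formula for $\WW$ is Corollary~\ref{cor:W}.

Conversely, take an admissible model structure. As in any model structure, (acyclic) cofibrations and fibrations are characterized by lifting properties, and the weak equivalences are the morphisms in $\wFib\circ\wCof$. Hence $\cS,\cT,\cU,\cV$ are additive and closed under retracts, and they determine the model structure.

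In a conflation $V\to X\to U$ with $V\in\cV$ and $U\in\cU$, the deflation is an acyclic fibration, so it has a section by the lifting axiom. Thus $\EE(\cU,\cV)=0$ by Lemma~\ref{lem:exact}. Factoring $0\to X$ and $X\to0$ in $\wFib\circ\Cof$ gives the two conflations required of a cotorsion pair. So $(\cU,\cV)$ is a cotorsion pair, and likewise $(\cS,\cT)$. Since $\cS\subseteq\cU$, we have $\EE(\cS,\cV)=0$.

Finally, $X\in\Cone(\cV,\cS)$ means that $0\to X$ lies in $\wFib\circ\wCof$, and $X\in\CoCone(\cV,\cS)$ means that $X\to0$ does. These conditions are equivalent by the 2-out-of-3 axiom.
\end{proof}

\section{Triangulation of the localization}\label{sec:tria}

In the rest of the article, $\cP$ is a Hovey twin cotorsion pair and (WIC) is not assumed. For each object $X$ we fix $\EE$-triangles
\begin{align*}
&V^X\to QX\xra{q_X}X\dashrightarrow, && X\xra{v_X}V_X\to\Sigma X\ext{\rho_X},\\
&X\xra{r_X}RX\to S_X\dashrightarrow, && \Omega X\to S^X\to X\ext{\lambda_X},
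\end{align*}
with $QX,\Sigma X\in\cU$, $V^X,V_X\in\cV$, $RX,\Omega X\in\cT$ and $S_X,S^X\in\cS$. We take $q_X=1$ if $X\in\cU$, and $r_X=1$ if $X\in\cT$. Note that $q_X,r_X\in\WW$. By closure under extensions, $R\cU\subseteq\cZ$ and $Q\cT\subseteq\cZ$.

\subsection{The localization}
For $f\colon X\to Y$, there is $f_1\colon QX\to QY$ with $q_Yf_1=fq_X$. Two choices differ by a morphism factoring through $V^Y$, hence through $\cI$ by Lemma~\ref{lem:basic}(2). So $Q$ is an additive functor from $\CC$ to the ideal quotient $\cU/\cI$. Dually, $R$ is an additive functor $\CC\to\cT/\cI$, and it induces $\cU/\cI\to\cZ/\cI$. Put
\[ F=RQ\colon\CC\to\cZ/\cI. \]
On $\cZ$ this is the quotient functor. Moreover $F(q_X)$ and $F(r_{QX})$ are identities.

Let $\Ho$ be the category with the objects of $\CC$ and with $\Ho(X,Y)=(\cZ/\cI)(FX,FY)$. Let $\ell\colon\CC\to\Ho$ be the identity on objects and $F$ on morphisms. Then $\Ho$ and $\ell$ are additive, and $\ell$ induces an equivalence $\cZ/\cI\to\Ho$.

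\begin{theorem}\label{thm:loc}
\begin{enumerate}
\item[(1)] The functor $\ell$ is the localization of $\CC$ at $\WW$. Hence the inclusion of $\cZ$ induces an equivalence $\cZ/\cI\simeq\CC[\WW^{-1}]$.
\item[(2)] For $U\in\cU$ and $T\in\cT$, the map $(\CC/\cI)(U,T)\to\Ho(U,T)$ induced by $\ell$ is bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $f\in\WW$. By Proposition~\ref{prop:23}, $Ff$ is represented by a morphism $Z\to Z'$ in $\WW$ with $Z,Z'\in\cZ$. By Corollary~\ref{cor:W}, this factors as $pj$ for conflations $Z\xra{j}M\to S$ and $V\to M\xra{p}Z'$ with $S\in\cS$ and $V\in\cV$. Both split, so $M\cong Z\oplus S\cong Z'\oplus V$ belongs to $\cU\cap\cT$. Hence $S,V\in\cI$, and $j,p$ are invertible modulo $\cI$. Thus $\ell$ inverts $\WW$.

Let $G$ be any functor on $\CC$ inverting $\WW$. For $k\colon X\to I$ with $I\in\cI$, both $\col{1\\k}$ and $\col{1\\0}$ are sections of the projection $X\oplus I\to X$, which lies in $\WW$. So $G$ identifies them. Composing with $[f\ \,h]$ gives $G(f+hk)=G(f)$. Therefore $G$ induces a functor $\overline{G}$ on $\cZ/\cI$. Put $\theta_X=G(r_{QX})G(q_X)^{-1}$. By the construction of $F$, we have $\overline{G}(Ff)\theta_X=\theta_YG(f)$ for $f\colon X\to Y$. So $z\mapsto\theta_Y^{-1}\overline{G}(z)\theta_X$ is a functor on $\Ho$ whose composite with $\ell$ is $G$. It is the only one, because each $z\in\Ho(X,Y)$, with representative $z_0\colon FX\to FY$, equals
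\[ \ell(q_Y)\,\ell(r_{QY})^{-1}\,\ell(z_0)\,\ell(r_{QX})\,\ell(q_X)^{-1}. \]

(2) Every morphism $U\to T$ lifts along $q_T$, and the lift extends along $r_U$. So the first of the maps
\[ (\cZ/\cI)(RU,QT)\xra{\ z\mapsto q_Tzr_U\ }(\CC/\cI)(U,T)\to\Ho(U,T) \]
is surjective. Their composite is bijective, since $\ell(q_T)$ and $\ell(r_U)$ are invertible. Hence both are bijective.
\end{proof}

For $N\in\cN$, the morphism $0\to N$ lies in $\WW$. So the objects of $\cN$ are zero in $\Ho$.

\subsection{Connecting morphism and shift}

\begin{definition}
Let $\delta\in\EE(C,A)$. Since $\EE(QC,V_A)=0$, Lemma~\ref{lem:exact} gives $d\colon QC\to\Sigma A$ with $q_C^*\delta=d^*\rho_A$, unique up to a morphism factoring through $V_A$. So we may put
\[ \partial\delta=\ell(d)\,\ell(q_C)^{-1}\in\Ho(C,\Sigma A). \]
For $a\colon A\to A'$, put $\Sigma a=\partial(a_*\rho_A)\in\Ho(\Sigma A,\Sigma A')$.
\end{definition}

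\begin{lemma}\label{lem:nat}
The map $\partial$ is additive, $\Sigma\colon\CC\to\Ho$ is a functor, and
\[ \partial\rho_A=1,\qquad\partial(c^*\delta)=\partial\delta\circ\ell(c),\qquad\partial(a_*\delta)=\Sigma a\circ\partial\delta. \]
\end{lemma}
\begin{proof}
Additivity and the first formula are clear. For $c\colon C'\to C$, choose $c_1$ with $q_Cc_1=cq_{C'}$. Then $q_{C'}^*c^*\delta=(dc_1)^*\rho_A$, which gives the second formula. Applying it to $q_C^*a_*\delta=d^*a_*\rho_A$ gives $\partial(a_*\delta)\,\ell(q_C)=\Sigma a\circ\ell(d)$, which is the third. The third formula for $a'_*(a_*\rho_A)$ gives $\Sigma(a'a)=\Sigma a'\circ\Sigma a$, and $\Sigma1=\partial\rho_A=1$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:nat}, $\Sigma a=\ell(u)$ whenever $a_*\rho_A=u^*\rho_{A'}$, and $\partial\delta=\ell(d)\ell(w)^{-1}$ whenever $w^*\delta=d^*\rho_A$ with $w\in\wFib$. So $\Sigma$ and $\partial$ are the shift $[1]$ and the connecting morphism $\widetilde{\ell}$ of \cite[Section 6]{NP}, signs included.
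\end{remark}

\begin{lemma}\label{lem:rot}
For any $\EE$-triangle $A\xra{x}B\xra{y}C\ext{\delta}$, there are an $\EE$-triangle $B\xra{b}M\xra{e}\Sigma A\ext{x_*\rho_A}$ and a morphism $w\colon M\to C$ in $\WW$ such that
\[ wb=y\qquad\text{and}\qquad\partial\delta\circ\ell(w)=-\ell(e). \]
In particular, $\partial\delta$ is invertible if $B\in\cN$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:po} with $a=v_A$, and put $w=y'$ and $e=z'$. Then $w$ is a deflation with cocone $V_A$, and we apply $\partial$ to $w^*\delta+e^*\rho_A=0$. If $B\in\cN$, then $e\in\WW$ by Proposition~\ref{prop:dual}.
\end{proof}

\begin{proposition}\label{prop:shift}
The functor $\Sigma$ induces an auto-equivalence of $\Ho$, again denoted by $\Sigma$.
\end{proposition}
\begin{proof}
Let $f\colon A\to B$ be in $\WW$. By Lemma~\ref{lem:po}(1), the middle term of a realization of $f_*\rho_A$ is the cone of $\col{f\\v_A}$, which lies in $\cN$ by Lemma~\ref{lem:test}. So $\Sigma f=\partial(f_*\rho_A)$ is invertible by Lemma~\ref{lem:rot}. Thus $\Sigma$ descends to $\Ho$.

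Dually, we get an endofunctor $\Omega$ of $\Ho$ such that, for $c\colon C\to C'$, we have $\Omega\ell(c)=\ell(t)$ whenever $t_*\lambda_C=c^*\lambda_{C'}$. Such a $t$ exists since $\EE(S^C,\Omega C')=0$. Lemma~\ref{lem:nat} then gives
\[ \partial\lambda_{C'}\circ\ell(c)=\Sigma\Omega\ell(c)\circ\partial\lambda_C, \]
and $\partial\lambda_C\colon C\to\Sigma\Omega C$ is invertible by Lemma~\ref{lem:rot}. As $\Ho$ is generated by the morphisms $\ell(c)$ and inverses of such morphisms, we obtain $\mathrm{Id}\cong\Sigma\Omega$. Dually, $\Omega\Sigma\cong\mathrm{Id}$.
\end{proof}

\subsection{Distinguished triangles}

\begin{definition}
The \emph{standard triangle} of an $\EE$-triangle $A\xra{x}B\xra{y}C\ext{\delta}$ is
\[ A\xra{\ell(x)}B\xra{\ell(y)}C\xra{\partial\delta}\Sigma A. \]
A triangle in $\Ho$ is \emph{distinguished} if it is isomorphic to a standard one.
\end{definition}

By Lemma~\ref{lem:nat}, a morphism of $\EE$-triangles induces a morphism of standard triangles. The latter is an isomorphism if all three components lie in $\WW$.

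\begin{lemma}\label{lem:replace}
Every $\EE$-triangle receives a morphism with components in $\WW$ from an $\EE$-triangle with terms in $\cU$. Dually, it admits such a morphism to an $\EE$-triangle with terms in $\cT$.
\end{lemma}
\begin{proof}
Let $A\xra{x}B\to C\ext{\delta}$ be given. As $q_A\in\WW$, there is an inflation $w\colon QA\to A\oplus N$ with $N$ and $\Cone(w)$ in $\cN$. We construct morphisms of $\EE$-triangles, starting from the bottom row.
\[
\xymatrix@R=14pt{
QA\ar[r]\ar@{=}[d]&M\ar[r]\ar[d]^{b}&QC_1\ar[d]^{q_{C_1}}\\
QA\ar[r]\ar[d]_{w}&B\oplus N\ar[r]\ar@{=}[d]&C_1\ar[d]^{e}\\
A\oplus N\ar[r]^{x\oplus1}\ar[d]&B\oplus N\ar[r]\ar[d]&C\ar@{=}[d]\\
A\ar[r]^{x}&B\ar[r]&C
}
\]
The lowest morphism is the projection. The middle one is given by (ET4) for $w$ and $x\oplus1$, so $e$ is a deflation with cocone $\Cone(w)$. The top one is given by the dual of Lemma~\ref{lem:po}, so $b$ is a deflation with cocone $V^{C_1}$. All vertical arrows lie in $\WW$, and $M\in\cU$ since $\cU$ is closed under extensions.
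\end{proof}

\begin{theorem}\label{thm:tria}
With the shift $\Sigma$ and these distinguished triangles, $\Ho=\CC[\WW^{-1}]$ is a triangulated category.
\end{theorem}
\begin{proof}
(TR1) The triangles $X\xra{1}X\to0\to\Sigma X$ are standard. Any morphism of $\Ho$ is isomorphic to $\ell(f)$ for a morphism $f\colon A\to B$ in $\cZ$, hence to the image of the inflation $\col{f\\v_A}$. So it begins a distinguished triangle.

(TR2) In Lemma~\ref{lem:rot}, the triple $(1,\ell(w),-1)$ is an isomorphism from the standard triangle $(\ell(b),\ell(e),\Sigma x)$ to $(\ell(y),\partial\delta,-\Sigma x)$. So the rotation of a distinguished triangle is distinguished. The converse is shown below.

(TR3) By Lemma~\ref{lem:replace}, it suffices to consider the standard triangles of $A\xra{x}B\to C\ext{\delta}$ with terms in $\cU$ and of $A'\xra{x'}B'\to C'\ext{\delta'}$ with terms in $\cT$. By Theorem~\ref{thm:loc}(2), a commutative square from $\ell(x)$ to $\ell(x')$ is given by $a\colon A\to A'$ and $b\colon B\to B'$ such that $bx-x'a$ factors as $A\xra{k}I\xra{h}B'$ with $I\in\cI$. Since $\EE(C,I)=0$, we have $k=k'x$ for some $k'$. Replacing $b$ by $b-hk'$ leaves $\ell(b)$ unchanged and makes the square commute in $\CC$. Now apply (ET3).

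As usual, these properties imply that $\Ho(-,X)$ turns distinguished triangles into exact sequences. So by (TR3) and the five lemma, a distinguished triangle is determined up to isomorphism by its first morphism. Suppose that the rotation of a triangle $\Delta$ is distinguished, and let $\Delta'$ be a distinguished triangle with the same first morphism as $\Delta$. The threefold rotations of $\Delta$ and $\Delta'$ are distinguished and have the same first morphism, so they are isomorphic. As $\Sigma$ is fully faithful, $\Delta\cong\Delta'$. This completes (TR2).

(TR4) By the uniqueness just noted, it suffices to construct one octahedron for each composable pair, up to isomorphism. Any composable pair in $\Ho$ is isomorphic to the image of a pair in $\cZ$, hence by \eqref{eq:pair} to the image of a pair of inflations $f,g$. Apply (ET4) to them. In its notation, Lemma~\ref{lem:nat} shows that
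\[ D\xra{\ell(d)}E\xra{\ell(e)}F\xra{\Sigma f'\circ\partial\delta'}\Sigma D \]
is a standard triangle, that $\partial\delta''\circ\ell(d)=\partial\delta$, and that $\Sigma f\circ\partial\delta''=\partial\delta'\circ\ell(e)$. Together with $df'=hg$ and $eh=g'$, these are the conditions of the octahedral axiom.
\end{proof}

\section{Mutable cotorsion pairs}\label{sec:mut}

Cotorsion pairs on $\Ho$ are taken with respect to $\Ho(-,\Sigma-)$ and the distinguished triangles. For $\cA\subseteq\CC$, let $\ell(\cA)$ denote the essential image.

\begin{definition}
A cotorsion pair $(\cA,\cB)$ on $\CC$ is \emph{mutable} if $\cS\subseteq\cA\subseteq\cU$ (equivalently, $\cV\subseteq\cB\subseteq\cT$) and $\Ho(\ell(\cA),\Sigma\ell(\cB))=0$.
\end{definition}

\begin{lemma}\label{lem:inj}
For $U\in\cU$ and $T\in\cT$, the map $\partial\colon\EE(U,T)\to\Ho(U,\Sigma T)$ is injective.
\end{lemma}
\begin{proof}
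Suppose $\partial\delta=0$. Then $\delta=d^*\rho_T$ for some $d\colon U\to\Sigma T$ with $\ell(d)=0$. Put $r=r_{\Sigma T}$. By Theorem~\ref{thm:loc}(2), $rd$ factors as $U\xra{k}I\xra{h}R\Sigma T$ with $I\in\cI$. Choose a deflation $s\colon S\to R\Sigma T$ with $S\in\cS$. Since $r\in\WW$, the dual of Lemma~\ref{lem:test} shows that the deflation $[r\ \,h\ \,s]$ has its cocone $K$ in $\cN$. This deflation kills the morphism with components $d,-k,0$. So $d$ factors through $K$, and hence through an object of $\cS$ by Lemma~\ref{lem:basic}(2). As $\EE(\cS,T)=0$, we get $\delta=0$.
\end{proof}

\begin{theorem}\label{thm:mut}
The assignments
\[ (\cA,\cB)\mapsto(\ell(\cA),\ell(\cB))\qquad\text{and}\qquad(\cX,\cY)\mapsto(\cU\cap\ell^{-1}(\cX),\,\cT\cap\ell^{-1}(\cY)) \]
are inverse bijections between mutable cotorsion pairs on $\CC$ and cotorsion pairs on $\Ho$.
\end{theorem}
\begin{proof}
Every object of $\Ho$ is isomorphic to an object of $\cZ$. So for any subcategory $\cX\subseteq\Ho$ closed under isomorphisms,
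\begin{equation}\label{eq:ess}
\ell(\cU\cap\ell^{-1}(\cX))=\cX=\ell(\cT\cap\ell^{-1}(\cX)).
\end{equation}

Let $(\cA,\cB)$ be mutable. Put $\cX=\{X\mid\Ho(X,\Sigma\cB)=0\}$ and $\cY=\{Y\mid\Ho(\cA,\Sigma Y)=0\}$, which are additive and closed under direct summands. Mutability gives $\cA\subseteq\cU\cap\ell^{-1}(\cX)$, and Lemma~\ref{lem:inj} gives the reverse inclusion. Likewise $\cB=\cT\cap\ell^{-1}(\cY)$. By \eqref{eq:ess}, $(\ell(\cA),\ell(\cB))=(\cX,\cY)$. This is a cotorsion pair, since the conflations for $(\cA,\cB)$ give the required distinguished triangles. We have also shown that the second assignment sends it back to $(\cA,\cB)$.

Conversely, let $(\cX,\cY)$ be a cotorsion pair on $\Ho$, and put $\cA=\cU\cap\ell^{-1}(\cX)$ and $\cB=\cT\cap\ell^{-1}(\cY)$. These are additive and closed under direct summands, $\cS\subseteq\cA\subseteq\cU$, and $\EE(\cA,\cB)=0$ by Lemma~\ref{lem:inj}. In view of \eqref{eq:ess} and duality, it remains to find, for each $C\in\CC$, a conflation $B\to A\to C$ with $A\in\cA$ and $B\in\cB$.

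Take a distinguished triangle $Y\to X\xra{\varphi}C\to\Sigma Y$ with $X\in\cX$ and $Y\in\cY$. We may assume $X\in\cU$, so that $\ell(r_C)\varphi=\ell(g)$ for some $g\colon X\to RC$. Choose a deflation $s\colon S\to RC$ with $S\in\cS$. Then $[r_C\ \,s]$ is a deflation with cocone in $\cN$. The dual of Lemma~\ref{lem:po}(1), applied to it and $g$, gives a deflation $w\colon K\to X$ with the same cocone, and morphisms $k,k'$ with $r_Ck+sk'=gw$. Thus $w\in\WW$ and $\ell(k)=\varphi\,\ell(w)$.

Factor $kq_K$ as $QK\xra{j}A\xra{p}C$ with $j\in\wCof$ and $p\in\Fib$, and let $B$ be the cocone of $p$. Then $A\in\cU$ and $B\in\cT$. Moreover $\ell(p)$ is the composite of $\varphi$ with the isomorphism $\ell(wq_K)\ell(j)^{-1}\colon A\to X$. So the standard triangle of $B\to A\to C$ is isomorphic to the chosen triangle, and we get $A\in\cA$ and $B\in\cB$.
\end{proof}

\begin{thebibliography}{LGZ}

\bibitem[G1]{G1} Gillespie, J.: \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011) no. 12, 2892--2902.

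\bibitem[G2]{G2} Gillespie, J.: \emph{Abelian model category theory}, Cambridge University Press, Cambridge, 2025.

\bibitem[Ha]{Ha} Happel, D.: \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Series \textbf{119}, Cambridge University Press, Cambridge, 1988.

\bibitem[Ho]{Ho} Hovey, M.: \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002) no. 3, 553--592.

\bibitem[LGZ]{LGZ} Li, S.-J.; Gao, Y.; Zhang, P.: \emph{Homotopy categories of admissible model structures on extriangulated categories}, arXiv:2601.07352.

\bibitem[LN]{LN} Liu, Y.; Nakaoka, H.: \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra \textbf{528} (2019) 96--149.

\bibitem[NOS]{NOS} Nakaoka, H.; Ogawa, Y.; Sakai, A.: \emph{Localization of extriangulated categories}, J. Algebra \textbf{611} (2022) 341--398.

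\bibitem[NP]{NP} Nakaoka, H.; Palu, Y.: \emph{Mutation via Hovey twin cotorsion pairs and model structures in extriangulated categories}, arXiv:1605.05607. Published as \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019) no. 2, 117--193.

\bibitem[P]{P} Palu, Y.: \emph{Some applications of extriangulated categories}, arXiv:2307.10019.

\bibitem[R]{R} Rump, W.: \emph{The acyclic closure of an exact category and its triangulation}, J. Algebra \textbf{565} (2021) 402--440.

\bibitem[S]{S} \v{S}\v{t}ov\'{\i}\v{c}ek, J.: \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, in: Advances in representation theory of algebras, 297--367, Eur. Math. Soc., Z\"urich, 2013.

\bibitem[V]{V} Verdier, J.-L.: \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

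\bibitem[Y]{Y} Yang, X.: \emph{Model structures on triangulated categories}, Glasg. Math. J. \textbf{57} (2015) no. 2, 263--284.

\end{thebibliography}

\end{document}
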